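\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\eps{\varepsilon}
\def\sg{\mathsf{g}}
\def\sG{\mathsf{G}}
\def\sT{\mathsf{T}}
\def\sA{\mathsf{A}}
\def\one{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Var}{Var}

\title{The Information Rate of Partial Response Channels with Long Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle\thispagestyle{empty}

\begin{abstract}
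We prove a single-letter formula for the limit, as the memory grows, of the mutual information rate of a Gaussian partial response channel with a symmetric i.i.d.\ input on a finite alphabet. The formula holds at every signal-to-noise ratio under a deterministic mixing condition on the frequency response, and it applies in particular to multipath channels with independent taps. The proof shows that a convolution channel provides its own spatial coupling. We also determine, up to a vanishing error, the Shannon capacity of such channels when they are strongly frequency selective.
\end{abstract}

\section{Introduction} \label{introduction}

A partial response channel sends symbols from a finite alphabet $\cX$ through a linear filter and adds Gaussian noise. It is the standard finite-state model for recording and for transmission with inter-symbol interference. Its information rate has no known closed form even for an i.i.d.\ binary input, because the output is a hidden Markov process. There are bounds and approximations~\cite{sow91, sl96, cs15}, and there are Monte Carlo methods~\cite{pss01, alvkz06}. The latter underlie the generalized Blahut-Arimoto algorithm~\cite{vkal08} and the randomized algorithm of Han~\cite{han13}, which optimize the input of a finite-state channel; see also~\cite{wham22}. These methods work on the trellis of the channel, which has $|\cX|^d$ states for a filter of memory $d$. When $d$ is large they cannot be run, and their reduced-state versions give only bounds.

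In this paper we show that, for typical channels with long memory, the rate has a simple exact limit. Let $I_0(s)$ and $\cE(s)$ be the mutual information and the minimum mean square error of one input symbol in Gaussian noise at signal-to-noise ratio (SNR) $s$. Let $\sg$ have the limiting law of the power gain of the channel at a uniformly chosen frequency. Our main result, Theorem~\ref{main}, says that the i.i.d.\ information rate converges to
\begin{equation} \label{formula}
\inf_{s \geq 0} \Big\{ I_0(s)+\frac{1}{2} E \log \big(1+\cE(s)(\sg-s)\big) \Big\}.
\end{equation}
For a channel with many small independent taps, $\sg$ is exponentially distributed (Theorem~\ref{rayleigh}).

Two questions have to be faced on the way to such a result:
\begin{itemize}
\item[(I)] What is the mutual information of a large linear Gaussian channel with a discrete input?
\item[(II)] How can an iterative estimator be analyzed on a structured matrix, and how can it be made optimal?
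\end{itemize}

\textbf{Related work on (I).} The expression (\ref{formula}) is not new. Up to a change of variables, it is the prediction of the replica method for channel matrices with uniformly random singular vectors~\cite{tuk06, tcvs13}. The prediction has been proved for i.i.d.\ Gaussian matrices~\cite{rp19, bmdk20}, for certain products of random matrices~\cite{bmmk18}, and for rotationally invariant matrices under a high temperature condition~\cite{lfsw24}. These proofs rely on the randomness of the matrix. The singular vectors of a convolution are fixed, and we know of no earlier proof of (\ref{formula}) for partial response channels.

\textbf{Related work on (II).} Our estimator is a form of orthogonal, or vector, approximate message passing~\cite{mp17, rsf19}. That the behavior of such algorithms depends little on the matrix has been shown by tree expansions in~\cite{blm15, dls23, wzf24, jp25}. Section~\ref{error-analysis} follows this method, and uses graph sums in the manner of~\cite{ms12}. Message passing may stop at a suboptimal fixed point. The known remedy is spatial coupling~\cite{djm13, kru15, yjnp14}, which was combined with orthogonal message passing in~\cite{ta24} and used as a proof technique in~\cite{bmdk20}. The suggestion that time-frequency structure can play the role of coupling appears in~\cite{jm12}.

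In the works just cited, a coupled matrix is built for the purpose. Our main observation is that a long convolution is already coupled. Sparse blocks of pilot symbols start decoding fronts, and an identity for log-determinants (Lemma~\ref{conservation}) shows that the fronts cannot stop before the estimator reaches the minimizer in (\ref{formula}). This bounds the derivative of the information rate from above at every SNR. The total increase of the rate is known to be the input entropy, so the bound must be tight. No step of the argument uses any randomness of the channel.

We stress the limits of the result. It concerns i.i.d.\ inputs, it gives no rate of convergence, and it says nothing about a fixed short channel. It determines the Shannon capacity only in the regime of Theorem~\ref{capacity}; elsewhere it is a lower bound.

The rest of the paper is arranged as follows. Section~\ref{channel-model} gives the model and the main theorem, and Section~\ref{the-algorithm} the estimator. Section~\ref{limiting-recursion} derives a limiting recursion for its nominal precision, whose convergence is studied in Section~\ref{convergence}. Section~\ref{error-analysis} shows that the nominal precision is the true one. The main theorem is proved in Section~\ref{main-proof} and applied in Section~\ref{special-classes}.

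\section{Channel Model} \label{channel-model}

Logarithms are natural, and an integral without limits or differential is an average over $\omega \in [0, 2\pi]$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\xi$ for a standard normal variable independent of everything else.

Let $\cX \subset \mathbb{R}$ be finite. The {\em partial response channel} with real taps $h_0, \ldots, h_d$ is
$$
Y_t=\sum_{j=0}^d h_j X_{t-j}+Z_t, \qquad X_t \in \cX,
$$
where the $Z_t$ are i.i.d.\ standard normal and independent of the input. Its {\em gain} is
$$
g(\omega) \triangleq \Big|\sum_{j=0}^d h_j e^{-ij\omega}\Big|^2.
$$
By the Fej\'er-Riesz theorem, every nonnegative even trigonometric polynomial is a gain. We assume that
\begin{enumerate}
\item[(\ref{channel-model}.a)] the $X_t$ are i.i.d., $X_0$ and $-X_0$ have the same law, and $E X_0^2=1$.
\end{enumerate}
The {\em information rate} is
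$$
I(g) \triangleq \lim_{N \to \infty} \frac{1}{N} I(X_{1-d}^N; Y_1^N).
$$

We consider a sequence of gains $g_m$, where $m$ tends to infinity through any set of integers. One should think of $m$ as the memory, although the degree of $g_m$ is not restricted. We assume that
\begin{enumerate}
\item[(\ref{channel-model}.b)] for $\Omega$ uniform on $[0, 2\pi]$, the finite-dimensional distributions of $\{g_m(\Omega+\theta/m): \theta \in \mathbb{R}\}$ converge to those of a stationary process $\{\sg(\theta)\}$ which is continuous in probability and weakly mixing;
\item[(\ref{channel-model}.c)] $\sup_m \int g_m^p < \infty$ for some $p > 0$.
\end{enumerate}
Weak mixing means that the constants are the only square integrable eigenfunctions of the group of shifts. Roughly, (\ref{channel-model}.b) says that the gain fluctuates irregularly on the frequency scale $1/m$. We abbreviate $\sg(0)$ to $\sg$.

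For $s \geq 0$, let $I_0(s) \triangleq I(X_0; \sqrt{s} X_0+\xi)$ and $\cE(s) \triangleq E \Var(X_0|\sqrt{s} X_0+\xi)$, and define
$$
\kappa(s) \triangleq \frac{1}{\cE(s)}-s, \qquad \Lambda(s) \triangleq I_0(s)+\frac{1}{2} \log \frac{\kappa(s)}{\kappa(s)+s}.
$$
It is known~\cite{gwsv11} that $I_0'=\cE/2$ and $\cE'=-E[\Var(X_0|\sqrt{s} X_0+\xi)^2]$. For $s > 0$ the conditional variance is positive and tends to $0$ at infinity, so it is not constant and $\cE' < -\cE^2$. Moreover, $\cE(0)=1$, and $\cE$ decays exponentially because $\cX$ is finite. Hence $\kappa$ is an increasing bijection from $[0, \infty)$ to $[1, \infty)$, and
\begin{equation} \label{Lambda-derivative}
\Lambda'=\frac{\kappa'}{2} \Big(\frac{1}{\kappa}-\frac{1}{\kappa+s}\Big),
\end{equation}
so that $\Lambda$ increases from $0$ to the entropy $H(X_0)$. The function minimized in (\ref{formula}) equals
$$
\Phi(s) \triangleq \Lambda(s)+\frac{1}{2} E \log \Big(1+\frac{\sg}{\kappa(s)}\Big).
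$$

\begin{thm} \label{main}
Under Conditions (\ref{channel-model}.a)-(\ref{channel-model}.c),
$$
\lim_{m \to \infty} I(g_m)=\inf_{s \geq 0} \Phi(s).
$$
\end{thm}

We begin with two reductions. For a positive semidefinite $N \times N$ matrix $A$, let $I_N(A) \triangleq I(X; A^{1/2}X+Z)$, where $X$ and $Z$ now have $N$ coordinates. Observing both $A^{1/2}X+Z$ and $B^{1/2}X+Z'$, with independent noises, is equivalent to observing $(A+B)^{1/2}X+Z$. Therefore
\begin{equation} \label{subadditive}
0 \leq I_N(A+B)-I_N(A) \leq I_N(B) \leq \tfrac{1}{2} \log \det (I+B).
\end{equation}
Let $G_N(g)$ be the circulant matrix with eigenvalues $g(2\pi j/N)$. Once $2d$ input symbols are revealed, linear and cyclic convolution give the same channel. So $I(g)=\lim_N I_N(G_N(g))/N$, and (\ref{subadditive}) yields
\begin{equation} \label{continuity-in-g}
|I(g)-I(\tilde{g})| \leq \frac{1}{2} \int \log (1+|g-\tilde{g}|).
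\end{equation}

Now clip $g_m$ to the interval $[1/K, K]$, and approximate the result uniformly within $1/m$ by a Fej\'er mean. The new gains satisfy (\ref{channel-model}.b), with the clipped process as the limit. By (\ref{continuity-in-g}) and (\ref{channel-model}.c), the upper limit of the change in $I(g_m)$ tends to $0$ as $K \to \infty$. Since $\kappa \geq 1$, the change in $\Phi$ tends to $0$ uniformly in $s$. We may therefore assume, until the end of Section~\ref{main-proof}, that
\begin{enumerate}
\item[(\ref{channel-model}.d)] $1/K \leq g_m \leq K$ for some constant $K$.
\end{enumerate}

Next, choose $N=N(m)$ to be a multiple of $m \cdot m!$, at least $m \deg g_m$, and so large that the matrix $G \triangleq G_N(g_m)$ satisfies
\begin{equation} \label{choice-of-N}
|I_N(G)/N-I(g_m)| \leq 1/m.
\end{equation}
Coordinates are indexed by $\mathbb{Z}_N$, represented by the integers in $(-N/2, N/2]$. The dependence on $m$ is suppressed, and limits are taken as $m \to \infty$ unless stated otherwise. Comparing moments, we see that the empirical law of the eigenvalues of $G$ converges to the law of $\sg$.

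\section{The Algorithm} \label{the-algorithm}

The algorithm estimates $X$ from $Y=G^{1/2}X+Z$ and some pilot symbols. Fix a continuous function $\beta: \mathbb{R} \to [1, \infty)$ with an integer period $L$, and put $\beta_t=\beta(t/m)$. Note that $Lm$ divides $N$ for large $m$. The symbol $X_t$ is a {\em pilot}, known to the receiver, when $\beta_t > 1$.

For $s > 0$, let $\eta(s, u) \triangleq E[X_0|X_0+\xi/\sqrt{s}=u]$ and
$$
f(s, u) \triangleq \frac{\eta(s, u)-s \cE(s) u}{1-s \cE(s)}.
$$
Write $U=X_0+\xi/\sqrt{s}$. Since $\partial_u \eta=s \Var(X_0|U=u)$, the function $f$ is odd and Lipschitz in $u$, uniformly for $s \in [1/K, K]$. Gaussian integration by parts gives $E[(\eta(s, U)-X_0)(U-X_0)]=\cE(s)$, and so
\begin{equation} \label{f-properties}
E \, \partial_u f(s, U)=0, \qquad E (f(s, U)-X_0)^2=\frac{\cE(s)}{1-s\cE(s)}=\frac{1}{\kappa(s)}.
\end{equation}

The algorithm maintains an estimate $\hat{X}^k$ and a nominal precision $\gamma^k_t$ for each coordinate. It starts from
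$$
\hat{X}^0_t=(1-\beta_t^{-1/2}) X_t, \qquad \gamma_t^0=\beta_t.
$$
At step $k$ it sets $\Gamma=\diag(\gamma_t^k)$ and $R=(G+\Gamma)^{-1}$, and computes
\begin{align*}
\tilde{X}^k & = R \, (G^{1/2} Y+\Gamma \hat{X}^k), & \sigma_t^k & = \frac{1}{R_{tt}}-\gamma_t^k, \\
U_t^k & = \frac{\tilde{X}^k_t-\gamma_t^k R_{tt} \hat{X}_t^k}{1-\gamma_t^k R_{tt}}, & \gamma_t^{k+1} & = \beta_t \, \kappa(\sigma_t^k), \\
\hat{X}_t^{k+1} & = (1-\beta_t^{-1/2}) X_t+\beta_t^{-1/2} f(\sigma_t^k, U_t^k).
\end{align*}
Only $Y$ and the pilots are used. Since $\sigma_t^k$ is the minimum of $v^T G v+\sum_{u \neq t} \gamma_u^k v_u^2$ over all $v$ with $v_t=1$, it lies in $[1/K, K]$. Thus the $\gamma_t^k$ are bounded, and the denominators above are bounded away from $0$.

\section{A Limiting Recursion} \label{limiting-recursion}

In this section we find the limit of the deterministic numbers $\gamma_t^k$.

Let $\cH$ be the complex Hilbert space of square integrable functions of the process $\{\sg(\theta)\}$, and let $\one \in \cH$ be the constant function. The shifts form a strongly continuous unitary group, which we write as $e^{i\theta \sT}$ with $\sT$ self-adjoint. We have $\sT \one=0$. By weak mixing, every vector in $\cH^{\circ} \triangleq \one^{\perp}$ has a spectral measure without atoms. Let $\sG$ be multiplication by $\sg$.

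A {\em word} is a finite product of the matrices $G$ and $M_{\theta} \triangleq \diag(e^{i\theta t/m})$, $\theta \in \mathbb{R}$. If $A$ is a linear combination of words, with coefficients independent of $m$, we write $\sA$ for the operator obtained by substituting $\sG$ for $G$ and $e^{i \theta \sT}$ for $M_{\theta}$. Let $e_0$ be the unit vector at coordinate $0$.

\begin{lem} \label{words}
For every such $A$, we have $A_{00} \to \langle \one, \sA \one \rangle$ and $\max_{t \neq 0} |A_{t0}| \to 0$. Moreover, the measures $\sum_t |A_{t0}|^2 \delta_{t/m}$ are tight.
\end{lem}

\begin{proof}
As $N \geq m \deg g_m$, no wrapping around $\mathbb{Z}_N$ occurs in the computation of $A e_0$ for large $m$. Identify a vector $v$ with the function $\sum_t v_t e^{it\omega}$. Then $e_0$ is the constant $1$, $G$ is multiplication by $g_m$, and $M_{\theta}$ is translation by $\theta/m$. So $A e_0$ is a fixed polynomial in finitely many of the functions $g_m(\omega+\theta/m)$, and $\sA \one$ is the same polynomial in the $\sg(\theta)$. The first claim follows from (\ref{channel-model}.b).

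Apply this claim to $A^* M_{\theta} A$. By L\'evy's continuity theorem, the measures converge weakly to the spectral measure of $\sA \one$, so they are tight. After the term $t=0$ is removed, they converge to the spectral measure of the projection of $\sA \one$ on $\cH^{\circ}$. This measure has no atoms, so the largest remaining mass tends to $0$.
\end{proof}

A {\em profile} is a bounded Borel function $\gamma: \mathbb{R} \to [1, \infty)$. Define the functions $\sigma[\gamma]$ and $\cS[\gamma]$ by
$$
\frac{1}{\gamma(x)+\sigma[\gamma](x)} \triangleq \big\langle \one, (\sG+\gamma(x+\sT))^{-1} \one \big\rangle, \qquad \cS[\gamma](x) \triangleq \kappa(\sigma[\gamma](x)).
$$
These operations commute with translations. They also commute with the reflection $x \mapsto -x$, because $g_m$ is even and so $\{\sg(-\theta)\}$ has the law of $\{\sg(\theta)\}$.

\begin{lem} \label{continuity}
The function $\sigma[\gamma]$ takes values in $[1/K, K]$ and is nondecreasing in $\gamma$. If the profiles $\gamma_n$ are uniformly bounded and $\gamma_n(x_n+y) \to \gamma(x+y)$ for all but countably many $y$, then $\sigma[\gamma_n](x_n) \to \sigma[\gamma](x)$.
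\end{lem}

\begin{proof}
Let $\sG^{\circ}$ and $\sT^{\circ}$ be the compressions to $\cH^{\circ}$, and let $w=\sg-E\sg$. Taking the Schur complement, we obtain
\begin{align*}
\sigma[\gamma](x) & = \min_{v \in \cH^{\circ}} \big\{ \langle \one+v, \sG (\one+v) \rangle+\langle v, \gamma(x+\sT^{\circ}) v \rangle \big\} \\
& = E \sg-\big\langle w, (\sG^{\circ}+\gamma(x+\sT^{\circ}))^{-1} w \big\rangle.
\end{align*}
The first line gives the bounds and the monotonicity. The spectral measures of $\sT^{\circ}$ vanish on countable sets, so $\gamma_n(x_n+\sT^{\circ}) \to \gamma(x+\sT^{\circ})$ strongly. The inverses in the second line have norm at most $1$, and hence converge strongly as well.
\end{proof}

In particular, $\cS[\gamma]$ is continuous when $\gamma$ is continuous or monotone.

\begin{lem} \label{local-limit}
Let $\gamma$ be a continuous profile. Let $\Gamma \geq I$ be uniformly bounded diagonal matrices such that $\max_{|t| \leq \ell m} |\Gamma_{tt}-\gamma(x+t/m)| \to 0$ for every $\ell$. Then
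$$
\big((G+\Gamma)^{-1}\big)_{00} \to \frac{1}{\gamma(x)+\sigma[\gamma](x)}.
$$
\end{lem}

\begin{proof}
Say that a sequence of vectors $v_m$ {\em represents} $v \in \cH$ if, for every $\eps > 0$, some linear combination $A$ of words satisfies $\limsup |v_m-A e_0| \leq \eps$ and $\|v-\sA \one\|_{\cH} \leq \eps$. This relation is linear, and by Lemma~\ref{words} it implies $(v_m)_0 \to \langle \one, v \rangle$.

If $v_m$ represents $v$, then clearly $G v_m$ represents $\sG v$. Also, $\Gamma v_m$ represents $\gamma(x+\sT) v$. Indeed, given $A$, tightness provides an interval outside which $A e_0$ and $\sA \one$ have little mass. We can approximate $\gamma(x+\cdot)$ uniformly on this interval by a trigonometric polynomial bounded by $\sup \gamma$, which is a combination of words. Starting from $e_0$, which represents $\one$, we conclude that $P(G+\Gamma) e_0$ represents $P(\sG+\gamma(x+\sT)) \one$ for every polynomial $P$. All the spectra lie in a fixed compact subset of $(0, \infty)$, so the same is true of the inverses.
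\end{proof}

Define continuous $L$-periodic profiles by
\begin{equation} \label{recursion}
\gamma^0=\beta, \qquad \gamma^{k+1}=\beta \, \cS[\gamma^k].
\end{equation}
Apply Lemma~\ref{local-limit} after a cyclic shift by $t_m$, along subsequences on which $t_m/m$ converges modulo $L$. By induction on $k$, this gives
\begin{equation} \label{uniform-limit}
\max_t |\gamma_t^k-\gamma^k(t/m)| \to 0.
\end{equation}

The next lemma is the key property of the recursion. It says that a certain average of $\sigma$ across a front does not depend on the shape of the front.

\begin{lem} \label{conservation}
Let $u$ be a nonincreasing profile with $u(-\infty)=a > b=u(\infty)$, and let $x_c \triangleq \inf \{x: u(x) \leq c\}$ for $b < c < a$. Then
$$
\int_b^a \frac{dc}{c+\sigma[u](x_c)}=E \log \frac{a+\sg}{b+\sg}.
$$
\end{lem}

\begin{proof}
Suppose first that $u$ is smooth and $u'$ has compact support. Let $\Gamma^y=\diag(u(t/m-y))$ and $R^y=(G+\Gamma^y)^{-1}$. As $y$ increases, $\Gamma^y$ moves from $bI$ to $aI$. Integrating the derivative of $\log \det (G+\Gamma^y)$, and substituting $x=t/m-y$ in the $t$-th term, we get
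$$
\frac{1}{N} \log \frac{\det (G+aI)}{\det (G+bI)}=\frac{1}{N} \sum_t \int_{\mathbb{R}} R_{tt}^{\, t/m-x} \, |u'(x)| \, dx.
$$
The left side tends to $E \log ((a+\sg)/(b+\sg))$. Fix $x$. By Lemma~\ref{local-limit}, $R_{tt}^{\, t/m-x} \to 1/(u(x)+\sigma[u](x))$ uniformly over $|t| \leq N/2-\sqrt{Nm}$. The remaining $t$ form a vanishing fraction, and $0 < R^y_{tt} \leq 1$. Bounded convergence and the substitution $c=u(x)$ give the identity.

A general $u$ is the limit, at its continuity points, of nonincreasing profiles $u_n$ of the above kind with the same $a$ and $b$. The corresponding points $x_c^{(n)}$ converge to $x_c$ for all but countably many $c$. For these $c$, Lemma~\ref{continuity} gives $\sigma[u_n](x_c^{(n)}) \to \sigma[u](x_c)$, and bounded convergence completes the proof.
\end{proof}

\section{Convergence} \label{convergence}

For $c \geq 1$, let $\Psi(c) \triangleq 2 \Phi(\kappa^{-1}(c))$. By (\ref{Lambda-derivative}),
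\begin{equation} \label{Psi-derivative}
\Psi'(c)=E \frac{1}{c+\sg}-\frac{1}{c+\kappa^{-1}(c)}.
\end{equation}
This is negative at $c=1$ and positive for $c > \kappa(K)$. So $\Psi$ has a smallest global minimizer $c^* > 1$, and $\Psi'(c^*)=0$. For the constant profile $c$, the first term in (\ref{Psi-derivative}) equals $1/(c+\sigma[c])$. Hence $\Psi'(c) < 0$ if and only if $\cS[c] > c$.

Without pilots, the recursion (\ref{recursion}) stops at the first zero of $\Psi'$. We will show that a small density of pilots takes it to $c^*$.

\begin{lem} \label{no-front}
Suppose that $\Psi'(a) < 0$ and that $\Psi(b) > \Psi(a)$ for all $1 \leq b < a$. Then there is an $\ell$ with the following property. If a profile satisfies $\gamma \geq \cS[\gamma]$ everywhere, and $\gamma \geq a$ on some interval of length $\ell$, then $\gamma \geq a$ everywhere.
\end{lem}

\begin{proof}
Suppose not. Then there are profiles $\gamma_n \geq \cS[\gamma_n]$, each with a maximal interval on which $\gamma_n \geq a$ that has length at least $n$ and a finite endpoint. Translating and reflecting, we may assume that $\gamma_n \geq a$ on $(-n, 0)$ and that $\gamma_n(y_n) < a$ for some $y_n \in [0, 1/n]$. Put $u_n(x)=1$ for $x \leq -n$, and
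$$
u_n(x)=\min \Big\{ a, \inf_{-n < y \leq x} \gamma_n(y) \Big\} \quad \mbox{for } x > -n.
$$
Then $u_n \leq \gamma_n$, so $\gamma_n \geq \cS[u_n]$.

By Helly's selection theorem, a subsequence of $u_n$ converges pointwise to a nonincreasing profile $u$, which equals $a$ on $(-\infty, 0)$. By Lemma~\ref{continuity}, $\cS[u]$ is continuous and nonincreasing, and $\cS[u_n] \to \cS[u]$ uniformly on compact sets. Passing to the limit in $\gamma_n \geq \cS[u_n]$, we find that
\begin{equation} \label{front}
\cS[u](0) \leq a, \qquad u(x) \geq \min \{a, \cS[u](x)\} \quad \mbox{for } x \geq 0.
\end{equation}
Since $\cS[a] > a$, the first inequality shows that $u$ is not constant. Thus $b \triangleq u(\infty) < a$.

Let $b < c < a$. For $x > x_c$ we have $u(x) \leq c$, so $\cS[u](x) \leq c$ by (\ref{front}). By continuity, $\sigma[u](x_c) \leq \kappa^{-1}(c)$. Now (\ref{Psi-derivative}) and Lemma~\ref{conservation} give
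$$
\Psi(a)-\Psi(b)=\int_b^a \Big( \frac{1}{c+\sigma[u](x_c)}-\frac{1}{c+\kappa^{-1}(c)} \Big) dc \geq 0,
$$
which contradicts the hypothesis.
\end{proof}

\begin{thm} \label{saturation}
For any $c < c^*$ and $\eps > 0$, there are $\beta$ and $k$ such that, for all large $m$, there are at most $\eps N$ pilots and $\gamma_t^k \geq c$ for every $t$.
\end{thm}

\begin{proof}
For $\delta > 0$, let $a$ minimize $\Psi(x)+\delta x$ over $[1, c^*]$. Since $\Psi'(c^*)=0$, we have $a < c^*$. Since $c^*$ is the smallest minimizer of $\Psi$, we have $a \to c^*$ as $\delta \to 0$. Fix $\delta$ so that $a > \max\{1, c\}$. Then $\Psi'(a)=-\delta$, and $\Psi(b)-\Psi(a) \geq \delta(a-b)$ for $b < a$. So Lemma~\ref{no-front} provides an $\ell$.

Take an integer $L > (\ell+3)/\min\{\eps, 1\}$. Let $\beta$ equal $a$ on $[0, \ell]$ and $1$ outside $[-1, \ell+1]$, modulo $L$. Then there are at most $\eps N$ pilots. We have $\gamma^1 \geq \gamma^0$, so by monotonicity the $\gamma^k$ increase to a profile $\gamma$. By Lemma~\ref{continuity}, $\gamma=\beta \, \cS[\gamma] \geq \cS[\gamma]$. Also $\gamma \geq a$ on $[0, \ell]$, and hence $\gamma \geq a$ everywhere. The open sets $\{\gamma^k > c\}$ therefore increase to cover a period, and one of them covers it. Now apply (\ref{uniform-limit}).
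\end{proof}

\section{Error Analysis} \label{error-analysis}

In this section we fix $\beta$ and prove that the algorithm has the error which its nominal precisions predict.

\begin{thm} \label{state-evolution}
For every fixed $k$, with $\Gamma=\diag(\gamma_t^k)$,
$$
\frac{1}{N} E \big|G^{1/2}(\tilde{X}^k-X)\big|^2-\frac{1}{N} \tr \big( G (G+\Gamma)^{-1} \big) \to 0.
$$
\end{thm}

\textbf{The matrices.} Let $\cA$ be the set of sequences of real matrices which can be approximated arbitrarily well, in the seminorm $\limsup \|\cdot\|$, by linear combinations of words in $G$ and $M_{\pm 2\pi/L}$. Let $\cD$ consist of its diagonal members, which we also regard as functions of $t$. We call a sequence {\em null} if its norm tends to $0$; null sequences belong to $\cA$.

Each of these words is a power of $M_{2\pi/L}$ times a circulant matrix. Lemma~\ref{words} therefore gives the following.
\begin{enumerate}
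\item[(\ref{error-analysis}.a)] $\cA$ is an algebra of bounded sequences, closed under transposition and under taking the diagonal part.
\item[(\ref{error-analysis}.b)] For every $A \in \cA$, $\max_{t \neq u} |A_{tu}| \to 0$.
\end{enumerate}
By polynomial approximation, $\cA$ contains $\diag(\beta_t)$, and continuous functions of its symmetric members. Hence all the matrices and coefficients in the algorithm belong to $\cA$. We write $A^{\circ}$ for $A$ with its diagonal set to zero.

Let $\cG$ be a fixed connected multigraph with a root, in which each edge $e=(u, v)$ is given an orientation and some $A_e \in \cA$. Define
$$
\inj_t(\cG) \triangleq \sum_{\phi} \prod_{e=(u, v)} A_e(\phi(u), \phi(v)),
$$
where $\phi$ runs over the injective maps from the vertices to $\mathbb{Z}_N$ that send the root to $t$. We call $\cG$ a {\em cactus} if each edge lies on exactly one cycle.

\begin{lem} \label{graph-sums}
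Suppose that all degrees in $\cG$ are even. Then $t \mapsto \inj_t(\cG)$ belongs to $\cD$, and it is null unless $\cG$ is a cactus.
\end{lem}

\begin{proof}
See Appendix~\ref{proof-of-graph-sums}.
\end{proof}

\textbf{The trees.} Let $\zeta_t=(X_t, Z_t)$. These pairs are i.i.d., and their law is invariant under a change of sign. By a {\em tree} we mean a finite rooted tree with a member of $\cA$ on each edge and a polynomial $p_v$ at each vertex. For each non-root vertex $v$ we require that $p_v(-\zeta)=(-1)^{\deg v} p_v(\zeta)$, and that $E p_v(\zeta_0)=0$ if $\deg v=2$. A tree defines the random vector whose $t$-th coordinate is
$$
\sum_{\phi} \prod_{e=(u, v)} A_e(\phi(u), \phi(v)) \prod_v p_v(\zeta_{\phi(v)}),
$$
with $\phi$ as before and edges oriented away from the root. We identify the tree with this vector. A {\em branch} is a tree whose root has degree $1$ and carries the polynomial $1$. Every tree is obtained by joining $r \geq 0$ branches at the root and placing a polynomial $p$ there. We denote it by $[p; W_1, \ldots, W_r]$.

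To compute a moment of several trees, we group the maps $\phi$ according to which vertices receive the same label. This partitions the vertices into classes and glues the trees into a multigraph $\cG$. The contribution of the partition is $\inj_t(\cG)$ times the product, over the classes, of $E \prod_{v} p_v(\zeta_0)$. If this product is nonzero, then
\begin{enumerate}
\item[(\ref{error-analysis}.c)] every non-root class has even degree, and every non-root class of degree $2$ consists of two leaves.
\end{enumerate}
The root class then has even degree too, so Lemma~\ref{graph-sums} applies.

\begin{lem} \label{peeling}
Let rooted trees be glued so that all the roots lie in one class, no other class contains two vertices of the same tree, no loop is formed, and (\ref{error-analysis}.c) holds. If the result is a cactus, then the root class contains only roots, and every other class consists of two vertices whose parents lie in a common class.
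\end{lem}

\begin{proof}
Suppose that there is a non-root class, and take a cycle farthest from the root in the tree of blocks. All of its classes but one are non-root classes of degree $2$, hence pairs of leaves. Two such classes cannot be adjacent. So the cycle has length $2$, and consists of a pair of leaves whose parents lie in a common class.

Delete these two leaves. They come from different trees, so the class of their parents has at least two members. If it is a non-root class and now has degree $2$, it therefore consists of two leaves. Thus (\ref{error-analysis}.c) still holds, and we can continue until only the root class is left. As there are no loops, no edges are left either, so this class contains only roots.
\end{proof}

For jointly Gaussian centered variables, the Wick product ${:}W_1 \cdots W_r{:}$ is a polynomial in the $W_i$ and their covariances. The expectation of a product of Wick products is the sum, over all pairings of the factors with no pair inside one Wick product, of the products of the covariances. For branches, we use the same notation for the same polynomial, formed in each coordinate $t$ with the covariances $E[W_{i, t} W_{j, t}]$. These covariances belong to $\cD$ by Lemma~\ref{graph-sums}.

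\begin{lem} \label{wick}
For any branches $W_1, \ldots, W_r$, the following hold uniformly in $t$.
\begin{enumerate}
\item[(1)] Each joint moment of $\zeta_t, W_{1, t}, \ldots, W_{r, t}$ is within $o(1)$ of its value when the $W_{i, t}$ are replaced by centered Gaussian variables with the same covariances, independent of $\zeta_t$.
\item[(2)] $E \big([p; W_1, \ldots, W_r]_t-p(\zeta_t) \, {:}W_{1, t} \cdots W_{r, t}{:} \big)^2 \to 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand the expectation of a product of trees at coordinate $t$. By Lemmas~\ref{graph-sums} and~\ref{peeling}, up to $o(1)$ we need keep only the partitions in which the branches are glued in pairs, with different pairs meeting only at the root. By injectivity, the two branches of a pair belong to different trees.

Fix such a pairing, and expand the product of the covariances of its pairs in the same way. Condition (\ref{error-analysis}.c) holds for all nonzero terms. If different pairs overlap outside the root, some non-root class has more than two members, so the term is $o(1)$. The other terms are those of the first expansion, without the factor at the root.

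Hence, up to $o(1)$, the expectation of a product of trees equals the expected product of the root polynomials, times the sum over the permitted pairings of the products of covariances. This is its exact value in the Gaussian model where $[p; W_1, \ldots, W_r]$ stands for $p(\zeta) \, {:}W_1 \cdots W_r{:}$. Claim (1) is a special case. The left side of (2) is a combination of such expectations with bounded coefficients, and it vanishes in the Gaussian model.
\end{proof}

For a sequence of random vectors, let $\|F\|_*^2 \triangleq \limsup E|F|^2/N$. The members of $\cA$ act boundedly in this seminorm. Let $\cW$ be the closure of the set of finite sums of branches. Let $\cQ$ be the closure of the set of finite sums of vectors $D \, [p; W_1, \ldots, W_r]$, where $D \in \cD$, $p$ has the parity of $r+1$, and $E p(\zeta_0)=0$ if $r=1$. Both are linear spaces, and $X, Z \in \cQ$.

\begin{lem} \label{linear-step}
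If $A \in \cA$ and $q, q' \in \cQ$, then $A^{\circ} q \in \cW$ and
$$
\frac{1}{N} E [q'^T A q]-\frac{1}{N} \sum_t A_{tt} E[q'_t q_t] \to 0.
$$
\end{lem}

\begin{proof}
For the first claim, we may take $q=[p; W_1, \ldots, W_r]$, since a diagonal factor can be absorbed in $A$. Attach a new root to this tree by an edge carrying $A^{\circ}$. By the conditions on $p$, the result is a branch. It differs from $A^{\circ} q$, at coordinate $t$, by the terms in which one non-root vertex $v$ of the old tree receives the label $t$. For each $v$, the second moment of the sum of these terms expands into gluings of two trees in which $v$ lies in the root class. The nonzero ones satisfy the hypotheses of Lemma~\ref{peeling}, so none is a cactus. Hence the difference tends to $0$ in mean square, uniformly in $t$.

By Lemma~\ref{wick}, $E[q'^T W]/N \to 0$ for all $q' \in \cQ$ and $W \in \cW$. Indeed, only $r=1$ could contribute, and then $E p(\zeta_0)=0$. Taking $W=A^{\circ} q$ gives the second claim.
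\end{proof}

We write $a_t \sim b_t$ if $\sum_t |a_t-b_t|/N \to 0$.

\begin{lem} \label{nonlinear-step}
Let $V \in \cW$ satisfy $E V_t^2 \sim v_t$, where $0 \leq v \in \cD$. Let $\alpha_t$ be a finite tuple of members of $\cD$ with values in a compact set. Let $F(\alpha, \zeta, y)$ be continuous, and odd and uniformly Lipschitz in $(\zeta, y)$. Put
$$
q_t=F(\alpha_t, \zeta_t, V_t), \qquad \bar{q}_t=F(\alpha_t, \zeta_t, \sqrt{v_t} \, \xi).
$$
Then $E q_t^2 \sim E \bar{q}_t^2$ and $E[q_t Z_t] \sim E[\bar{q}_t Z_t]$. If $E[\xi \bar{q}_t]=0$ for all $t$, then $q \in \cQ$.
\end{lem}

\begin{proof}
Choose a finite sum $W$ of branches with $\|V-W\|_* \leq \eps$, and let $w_t=E W_t^2$. Then $w \in \cD$, and the triangle inequality gives
\begin{equation} \label{w-v}
\limsup \frac{1}{N} \sum_t (\sqrt{w_t}-\sqrt{v_t})^2 \leq \eps^2.
\end{equation}
By Lemma~\ref{wick} (1) and the method of moments, replacing $W_t$ by $\sqrt{w_t} \, \xi$ changes the expectation of any continuous, polynomially bounded function of $(\alpha_t, \zeta_t, W_t)$ by $o(1)$, uniformly in $t$. As $F$ is Lipschitz, the two relations $\sim$ hold up to an error $O(\eps)$, and hence exactly.

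For any $\delta > 0$, a continuous function of linear growth can be approximated by polynomials uniformly with respect to the weight $e^{-\delta(|\zeta|^2+y^2)}$. Since $w$ is bounded, there is thus a polynomial $P(\alpha, \zeta, y)$, odd in $(\zeta, y)$, such that $E (F-P)^2(\alpha_t, \zeta_t, \sqrt{w_t} \, \xi) \leq \eps^2$ for all $t$. It follows that $\|q-P(\alpha, \zeta, W)\|_*=O(\eps)$. Expand
$$
P(\alpha_t, \zeta_t, W_t)=\sum_r p_{r, t}(\zeta_t) \, {:}W_t^r{:} \, .
$$
Here $p_{r, t}$ has the parity of $r+1$, and its coefficients are in $\cD$. By Lemma~\ref{wick} (2), this vector lies in $\cQ$ once we subtract $b_t W_t$, where $b_t=E p_{1, t}(\zeta_0)$. Finally, if $E[\xi \bar{q}_t]=0$, then
$$
|b_t| \sqrt{w_t}=\big|E [\xi P(\alpha_t, \zeta_t, \sqrt{w_t} \, \xi)]\big| \leq \eps+O(|\sqrt{w_t}-\sqrt{v_t}|).
$$
By (\ref{w-v}), $\|bW\|_*=O(\eps)$. The implied constants do not depend on $\eps$, so $q \in \cQ$.
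\end{proof}

\begin{proof}[Proof of Theorem~\ref{state-evolution}]
We show by induction on $k$ that the error $q=\hat{X}^k-X$ satisfies
\begin{equation} \label{induction}
q \in \cQ, \qquad E q_t^2 \sim 1/\gamma_t^k, \qquad E[q_t Z_t] \sim 0.
\end{equation}
For $k=0$, this is clear from $q_t=-\beta_t^{-1/2} X_t$. Assume (\ref{induction}), and drop the index $k$. From the definitions,
\begin{equation} \label{error}
\tilde{X}-X=R (G^{1/2} Z+\Gamma q), \qquad U-X=AZ+Bq,
\end{equation}
where $A=\Delta R G^{1/2}$, $B=\Delta R^{\circ} \Gamma$ and $\Delta=\diag(1/(1-\gamma_t R_{tt}))$. Since $R(G+\Gamma)R=R$,
$$
(AA^T+B \Gamma^{-1} B^T)_{tt}=\frac{R_{tt}-\gamma_t R_{tt}^2}{(1-\gamma_t R_{tt})^2}=\frac{1}{\sigma_t}.
$$
Put $V=A^{\circ} Z+Bq$ and $v_t=1/\sigma_t-A_{tt}^2 \geq 0$. The diagonal of $B$ is zero, so Lemma~\ref{linear-step} shows that $V \in \cW$. Together with (\ref{induction}), it also shows that
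$$
\frac{1}{N} \sum_t D_t (E V_t^2-v_t) \to 0 \quad \mbox{for every } D \in \cD.
$$
As $V \in \cW$, the function $E V_t^2$ is asymptotically within $\eps$, on average over $t$, of some $w \in \cD$. Choosing $D=\tanh((w-v)/\eps)$ and letting $\eps \to 0$, we obtain $E V_t^2 \sim v_t$.

The next error is
$$
\hat{X}^{k+1}_t-X_t=\beta_t^{-1/2} \big( f(\sigma_t, X_t+A_{tt} Z_t+V_t)-X_t \big).
$$
We apply Lemma~\ref{nonlinear-step} to it. The variable $A_{tt} Z_t+\sqrt{v_t} \, \xi$ is normal with variance $1/\sigma_t$. So (\ref{f-properties}) and Gaussian integration by parts give
$$
E[\xi \bar{q}_t]=E[Z_t \bar{q}_t]=0, \qquad E \bar{q}_t^2=\frac{1}{\beta_t \kappa(\sigma_t)}.
$$
This proves (\ref{induction}) for $k+1$.

Finally, by (\ref{induction}), (\ref{error}) and Lemma~\ref{linear-step},
$$
E \big|G^{1/2}(\tilde{X}-X)\big|^2=\tr \big(G R (G+\Gamma) R\big)+o(N)=\tr (GR)+o(N). \qedhere
$$
\end{proof}

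\section{Proof of the Formula} \label{main-proof}

We now vary the SNR. For $\lambda > 0$, the results of Sections~\ref{the-algorithm}-\ref{error-analysis} apply to the gains $\lambda g_m$ with the same $N$, since (\ref{choice-of-N}) was not used there. Let $\Phi_{\lambda}$ and $c^*_{\lambda}$ be the corresponding objects, and put
$$
i_m(\lambda) \triangleq \frac{I_N(\lambda G)}{N}, \qquad \varphi(\lambda) \triangleq \min_s \Phi_{\lambda}(s), \qquad \psi(\lambda) \triangleq \frac{1}{2} E \frac{\sg}{c^*_{\lambda}+\lambda \sg}.
$$
Each $\Phi_{\lambda}(s)$ is concave in $\lambda$. So $\varphi$ is concave, and $\psi(\lambda)$ is a supergradient of $\varphi$ at $\lambda$. Clearly $\varphi \geq 0$. Taking $s=\lambda K$ in (\ref{formula}), with $\lambda \sg$ in place of $\sg$, shows that $\varphi \leq H(X_0)$.

\begin{lem} \label{increments}
For $0 < \lambda_1 < \lambda_2$,
$$
\limsup \big(i_m(\lambda_2)-i_m(\lambda_1)\big) \leq \varphi(\lambda_2)-\varphi(\lambda_1).
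$$
\end{lem}

\begin{proof}
Let $Y=(\lambda G)^{1/2} X+Z$ and $Y'=(\delta G)^{1/2} X+Z'$, with independent noises. Given $1 < c < c^*_{\lambda}$ and $\eps > 0$, run the algorithm on $Y$ with the $\beta$ and $k$ of Theorem~\ref{saturation}, and let $J$ be the set of pilot positions. Since $\tilde{X}^k$ is a function of $Y$ and $X_J$, the Gaussian bound on entropy gives
\begin{align*}
I_N((\lambda+\delta) G)-I_N(\lambda G) & = I(X; Y'|Y) \leq H(X_J)+I(X; Y'|Y, X_J) \\
& \leq \eps N H(X_0)+\frac{\delta}{2} E \big|G^{1/2}(\tilde{X}^k-X)\big|^2.
\end{align*}
By Theorem~\ref{state-evolution} and $\Gamma \geq cI$, the last expectation is at most $\tr (G (\lambda G+cI)^{-1})+o(N)$. Letting $m \to \infty$, and then $\eps \to 0$ and $c \to c^*_{\lambda}$, we obtain
$$
\limsup \big(i_m(\lambda+\delta)-i_m(\lambda)\big) \leq \delta \, \psi(\lambda).
$$
Sum this over a partition of $[\lambda_1, \lambda_2]$. As the partition is refined, the sum on the right converges to $\varphi(\lambda_2)-\varphi(\lambda_1)$.
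\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (\ref{channel-model}.d) and (\ref{subadditive}), we have $I_0(\lambda/K) \leq i_m(\lambda) \leq \lambda K/2$. Apply Lemma~\ref{increments} to $[\lambda_1, 1]$ and to $[1, \lambda_2]$. Since $0 \leq \varphi \leq H(X_0)$, this gives
$$
\varphi(1)+I_0(\lambda_2/K)-H(X_0) \leq \liminf i_m(1) \leq \limsup i_m(1) \leq \varphi(1)+\lambda_1 K/2.
$$
Let $\lambda_1 \to 0$ and $\lambda_2 \to \infty$. Then $I_0(\lambda_2/K) \to H(X_0)$, so $i_m(1) \to \varphi(1)$. The theorem now follows from (\ref{choice-of-N}).
\end{proof}

\section{Two Special Classes of Channels} \label{special-classes}

Condition (\ref{channel-model}.d) is no longer assumed.

\textbf{Multipath channels.} For each $m$, let the taps $h_0, \ldots, h_m$ be independent centered random variables, drawn once and then held fixed. Assume that
\begin{enumerate}
\item[(\ref{special-classes}.a)] the power-delay profiles $\sum_j E[h_j^2] \, \delta_{j/m}$ converge weakly to a measure $\nu$ without atoms, of total mass $\rho \in (0, \infty)$;
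\item[(\ref{special-classes}.b)] $\sum_j E[h_j^2; |h_j| > \eps] \to 0$ for every $\eps > 0$.
\end{enumerate}
The simplest example has i.i.d.\ normal taps of variance $\rho/m$. Taps $\pm \sqrt{\rho/m}$ with independent fair signs are another.

\begin{thm} \label{rayleigh}
Under Conditions (\ref{channel-model}.a), (\ref{special-classes}.a) and (\ref{special-classes}.b), $I(g_m)$ converges in probability to
$$
\inf_{s \geq 0} \Big\{ \Lambda(s)+\frac{1}{2} \int_0^{\infty} e^{-x} \log \Big(1+\frac{\rho x}{\kappa(s)}\Big) dx \Big\}.
$$
\end{thm}

\begin{proof}
Let $H_m(\omega)=\sum_j h_j e^{-ij\omega}$, and let $\Omega, \Omega'$ be independent and uniform. Given $\Omega$ and $\Omega'$, finitely many of the values $H_m(\Omega+\theta/m)$ and $H_m(\Omega'+\theta/m)$ form a sum of independent vectors satisfying Lindeberg's condition. The second moments of these values and their conjugates have the form
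$$
\sum_j E[h_j^2] \, e^{ij(\Theta+\theta/m)},
$$
where $\Theta$ is either $0$ or, up to sign, one of $2\Omega$, $2\Omega'$ and $\Omega \pm \Omega'$. In the first case the sum tends to the Fourier transform of $\nu$. In the second case $\Theta$ is uniform modulo $2\pi$, and the mean square of the sum is $\sum_j (E h_j^2)^2$, which tends to $0$.

So the two processes converge jointly to independent copies of a circularly symmetric stationary Gaussian process $\mathsf{H}(\theta)$ with spectral measure $\nu$. This process is continuous in mean square, and it is weakly mixing because $\nu$ has no atoms~\cite[Chapter 14]{cfs82}. The joint convergence shows that, for bounded continuous $F$,
$$
\int F\big(H_m(\omega+\theta_1/m), \ldots, H_m(\omega+\theta_r/m)\big) \to E F(\mathsf{H}(\theta_1), \ldots, \mathsf{H}(\theta_r))
$$
in mean square. Also, $\int g_m=\sum_j h_j^2 \to \rho$ in probability, by (\ref{special-classes}.b).

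Every subsequence thus has a further subsequence along which these limits hold almost surely, for all rational $\theta_i$ and a countable convergence-determining family of $F$. The bound
$$
\int |H_m(\omega+\theta/m)-H_m(\omega)|^2 \leq \theta^2 \sum_j h_j^2
$$
extends the convergence to all real $\theta_i$. Along this subsequence, (\ref{channel-model}.b) and (\ref{channel-model}.c) hold almost surely with $\sg(\theta)=|\mathsf{H}(\theta)|^2$, which is exponential with mean $\rho$. Now apply Theorem~\ref{main}.
\end{proof}

\textbf{Strongly frequency selective channels.} Let $C(g)$ be the Shannon capacity, that is, the supremum of the information rate over all input processes with values in $\cX$. Assume that $\cX=-\cX$, scaled so that the uniform law has unit power. When the gain is concentrated on a small fraction of the frequencies, the finite alphabet costs almost nothing until it saturates.

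\begin{thm} \label{capacity}
There is a function $\delta(\eps)$, depending only on $\cX$ and tending to $0$ with $\eps$, such that the following holds. Suppose that (\ref{channel-model}.b) and (\ref{channel-model}.c) hold and that $P(\sg \geq \eps) \leq \eps < 1$. Then
$$
\limsup_{m \to \infty} \Big| C(g_m)-\min \Big\{ \log |\cX|, \frac{1}{2} E \log (1+\sg) \Big\} \Big| \leq \delta(\eps),
$$
and the same bound holds for the rate $I(g_m)$ of the uniform i.i.d.\ input.
\end{thm}

\begin{proof}
Put $I_G=\frac{1}{2} E \log (1+\sg)$ and $s_0=\kappa^{-1}(1/\eps)$. For $s \geq s_0$, we have $\Phi(s) \geq \Lambda(s_0)$, which tends to $\log |\cX|$ as $\eps \to 0$. For $s \leq s_0$, we consider the events $\sg < \eps$ and $\sg \geq \eps$ separately, and get
$$
\Phi(s) \geq \frac{1}{2} E \log (1+\eps \sg) \geq I_G-\frac{\eps}{2}-\frac{\eps}{2} \log \frac{1}{\eps}.
$$
As $C(g_m) \geq I(g_m)$, Theorem~\ref{main} gives the lower bounds.

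For the upper bounds, let $b=\max_{x \in \cX} x^2$. The capacity is at most $\log |\cX|$. It is also at most the water-filling capacity, which is the supremum of $\frac{1}{2} \int \log (1+S g_m)$ over all spectra $S \geq 0$ with $\int S \leq b$. We have
$$
\log (1+S g_m) \leq \log (1+g_m)+\log (1+S \min\{1, g_m\}).
$$
The measure of $\{g_m \geq \eps\}$ has upper limit at most $\eps$. Using Jensen's inequality on this set, and (\ref{channel-model}.c) for the first term, we conclude that
$$
\limsup C(g_m) \leq I_G+\frac{\eps b}{2}+\frac{\eps}{2} \log \Big(1+\frac{b}{\eps}\Big). \qedhere
$$
\end{proof}

\begin{exmp}
The proof of Theorem~\ref{rayleigh} provides deterministic gains $g_m$ that satisfy (\ref{channel-model}.b) and (\ref{channel-model}.c) with $\sg$ exponential of mean $1$. A cascade of $r$ attenuated copies of such a filter has gain $(g_m/a)^r$, which satisfies the same two conditions. Its limiting gain is at least $\eps$ with probability $\exp(-a \eps^{1/r})$. So for large $a$, Theorem~\ref{capacity} applies for every $r$, while $I_G$ starts near $0$ and tends to infinity with $r$. The capacity of the cascade thus follows the Gaussian rate, within $\delta(\eps)$, all the way up to $\log |\cX|$.
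\end{exmp}

\section*{Appendices}\appendix

\section{Proof of Lemma~\ref{graph-sums}} \label{proof-of-graph-sums}

Let $\hom_t(\cG)$ be defined like $\inj_t(\cG)$, but with $\phi$ running over all maps that send the root to $t$. Loops are allowed. Call two distinct vertices {\em inseparable} if every edge cut between them has more than two edges. We prove the following statements, for connected graphs with even degrees, by induction on the number of vertices:
\begin{enumerate}
\item[(1)] $\hom(\cG) \in \cD$;
\item[(2)] $\hom(\cG)$ is null if some $A_e$ is null;
\item[(3)] if $a$ and $b$ are inseparable, the part of $\hom(\cG)$ with $\phi(a) \neq \phi(b)$ is null.
\end{enumerate}

\textbf{Choice of a piece.} Every cut has a positive even number of edges. If some cut has two edges, let $U$ be a minimal nonempty vertex set which avoids the root and has exactly two outgoing edges. Let $u_1, u_2 \in U$ be the ends of these edges. If there is no such cut, let $U$ be the whole vertex set and let $u_1=u_2$ be the root.

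In both cases, the graph induced on $U$, with an extra edge $u_1 u_2$, has at least four edges in every cut. In the first case this follows from minimality: if $U$ is split in two, each part has at least four outgoing edges in $\cG$.

\textbf{The sum over the piece.} Let $B(i, j)$ be the sum, over all $\phi: U \to \mathbb{Z}_N$ with $\phi(u_1)=i$ and $\phi(u_2)=j$, of the product of the entries on the edges inside $U$. The constant maps contribute the diagonal matrix with entries $\prod_e A_e(i, i)$, which is in $\cD$. We claim that the nonconstant maps contribute a null matrix, even if each term is replaced by its absolute value.

A nonconstant map takes different values at the ends of some edge $e_1$ inside $U$. By (\ref{error-analysis}.b), the factor on $e_1$ is then $o(1)$ uniformly. Remove $e_1$ and the extra edge. Any partition of $U$ into $r \geq 2$ parts had at least $2r$ crossing edges, and still has at least $2(r-1)$. By the theorem of Tutte and Nash-Williams~\cite[Section 2.4]{di17}, a multigraph with this property has two edge-disjoint spanning trees $T_1, T_2$. Summing over the leaves one at a time gives
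$$
\sum_{\phi: \, \phi(u_1)=i} \ \prod_{e=(u, v) \in T_l} A_e(\phi(u), \phi(v))^2 \leq \prod_{e \in T_l} \|A_e\|^2, \qquad l=1, 2.
$$
The factors on the other edges are bounded. By the Cauchy-Schwarz inequality, and a sum over the choices of $e_1$, the row sums of the nonconstant part tend to $0$ uniformly. The same holds for the column sums, and the claim follows from the Schur test.

\textbf{The induction.} If $U$ is the whole vertex set, this proves (1)-(3). Otherwise, replace $U$ and its two outgoing edges, which carry $A'$ and $A''$ after suitable transposition, by one edge carrying $A' B A'' \in \cA$. This does not change $\hom$, and gives a smaller connected graph with even degrees. So (1) follows. If a null edge lies inside $U$ or leaves it, the new edge is null, and (2) follows.

For (3), the vertices $a$ and $b$ are both in $U$ or both outside it. In the first case, the restriction keeps only nonconstant maps on $U$, so the new edge is null and (2) applies. In the second case they remain inseparable, because each cut of the smaller graph comes from a cut of $\cG$ of the same size.

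\textbf{Injective sums.} The indicator that $\phi$ is injective is the product of $1-1_{\phi(u)=\phi(v)}$ over all pairs of distinct vertices. Expanding it expresses $\inj(\cG)$ as a linear combination of the sums $\hom$ of quotients of $\cG$. These quotients are connected and have even degrees, so $\inj(\cG) \in \cD$ by (1).

Suppose finally that $\cG$ is not a cactus. It has no bridge, so some edge lies on two cycles. Hence two vertices $a, b$ are joined by three edge-disjoint paths, and are inseparable. Expand all the factors except the one for the pair $a, b$. A quotient that merges $a$ and $b$ contributes zero. In every other quotient they are still inseparable, so its contribution is null by (3). \qed

\end{document}
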